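\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{An optimal non subjective GP algorithm for time series with noise of unknown distribution and color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a version of the Grassberger-Procaccia (GP) algorithm which selects its own scaling region, and we prove that its error is the smallest possible. The signal is exponentially mixing and may be deterministic. The additive noise is independent of the signal, with $p$-th mean amplitude $\sigma$, and is otherwise arbitrary. If the correlation integrals scale as $r^D(1+O(r^\beta))$ and balls have mass $O(r^\kappa)$, the error in the correlation dimension $D$ is of order
\[
\sigma^{p\beta/(p+\beta)}+n^{-\beta/(2\beta+D-\kappa)}+n^{-2\beta/(2\beta+D)},
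\]
where $n$ is the number of data points up to a logarithmic factor. For $D/2<\kappa<D$ and $D+\beta$ below the embedding dimension, we show that no estimator can improve any of the three terms. The algorithm needs either a bound on the departure from scaling or a bound on the noise level. We also prove that one cannot adapt to both.
\end{abstract}

\section{Introduction}

The correlation dimension is one of the standard numbers used to describe an irregular time series. In the GP algorithm \cite{GP} it is read off as the slope of the correlation sum on a logarithmic plot. The slope is distorted at large radii by the shape of the attractor, and at small radii by noise and by the shortage of close pairs. Colored noise is a particular concern, since it can imitate low dimensional scaling \cite{OP}. The answer therefore depends on the range of radii chosen.

Harikrishnan, Misra, Ambika and Kembhavi \cite{H} made this choice algorithmic. They set the lower limit by requiring ten neighbours per center and the upper limit by an edge criterion, and averaged the local slopes in between. Their tests on standard systems were successful for clean data, while added white or colored noise raised the estimate. Their scheme does not correct this bias, and no bound on its error is given.

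Later and related work falls into three groups. First, the noise bias can be corrected when the noise is white and Gaussian \cite{Smith,Schreiber,Diks}, and such corrections tolerate moderate color \cite{Nolte}. Automatic scaling regions, tested numerically, are given in \cite{RS,Desh}. Second, for clean data, Theiler \cite{Th90} identified statistical errors of orders $N^{-1/2}$ and $N^{-1}$ in a record of length $N$ and used them to discuss the best scaling region; see also \cite{Smith,ER}. Limit theorems and consistency are proved in \cite{DK,Ser,CCP}, and there are recent finite sample results for smooth manifolds \cite{And,SJK}. Third, extrapolation in the radius has been used against geometric bias \cite{SR,BC}, and a noise term has been fitted to nearest neighbour estimates \cite{Cap}. We know of no error bound for the correlation dimension under noise of unknown distribution, and of no result showing that a choice of scaling region is optimal for noisy data.

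Here we supply both. The starting point is that any additive noise, whatever its distribution and time structure, changes the logarithm of the Gaussian kernel correlation sum by a series in $r^{-2}$. Fixed weights cancel this series without estimating the noise. In the opposite direction, we construct a noise with very small moments which shifts the dimension itself, and this shows that the remaining error cannot be avoided.

Several tools are borrowed. The Gaussian kernel is that of Diks \cite{Diks}. Extrapolating a measurement error away is the idea behind \cite{CS}. The selection rules are the intersection form \cite{GN} of Lepski's method \cite{Lep}. The scaling hypothesis and the first lower bound are modelled on tail index estimation \cite{HW,CK}, and the random signs in the second on quadratic functionals \cite{BR}.

The scheme is described in \S2 and its error is bounded in \S3. The lower bounds are proved in \S4. Examples are treated in \S5, and \S6 discusses the results and their limitations.

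\section{Modified Algorithm}

The data are vectors
\[
y_t=x_t+\eta_t\in\mathbb{R}^M,\qquad t=1,\dots,N,
\]
usually the delay vectors of a scalar series. The signal $x_t$ is stationary, with law $\mu$ and characteristic function $\varphi$. The noise $\eta_t$ is independent of the signal. We condition on it, so that it is an arbitrary fixed sequence, with level
\[
\sigma_p=\Big(\frac1N\sum_t|\eta_t|^p\Big)^{1/p},\qquad p\ge1 .
\]
Let $g_r(\omega)=(r^2/2\pi)^{M/2}e^{-r^2|\omega|^2/2}$ and
\[
K_r(z)=e^{-|z|^2/2r^2}=\int e^{i\omega\cdot z}g_r(\omega)\,d\omega .
\]
For independent $x,x'$ with law $\mu$ and a multi-index $a$, define
\begin{equation}\label{Ta}
T(r)=\E K_r(x-x')=\int|\varphi|^2g_r\,d\omega,\qquad
T_a(r)=\int(r\omega)^a|\varphi|^2g_r\,d\omega .
\end{equation}
Thus $T_0=T$ is the Gaussian kernel correlation integral, and the $T_a$ are its directional versions. As is well known, $T$ has the same scaling exponent as the GP integral $P(|x-x'|\le r)$.

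Fix an integer $m\ge0$, the order of extrapolation. We make three assumptions on the signal, with $D,\beta>0$ and $L\ge3$.

\begin{itemize}
\item[(S)] \emph{Scaling.} There are constants $A_a$ such that, for $0<r\le1$ and $|a|\le2m$,
\[
T(r)\ge r^D/L,\qquad |T_a(r)-A_ar^D|\le Lr^{D+\beta}.
\]
\item[(U)] \emph{Uniformity.} $k(r):=\sup_u\E K_r(x-u)\le Lr^\kappa$ for $0<r\le1$.
\item[(X)] \emph{Mixing.} For up to four times $t_j$ which are at least $h$ apart, and all $\omega_j$,
\[
\Big|\E e^{i\sum\omega_j\cdot x_{t_j}}-\prod\varphi(\omega_j)\Big|\le L\Big(1+\sum|\omega_j|\Big)^Le^{-h/L}.
\]
\end{itemize}

Under (S), $D\le M$ is the correlation dimension and $T(r)\le3Lr^D$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{CSw}
T(r)\le k(r)\le\int|\varphi|g_r\,d\omega\le T(r)^{1/2}.
\end{equation}
So (U) always holds with $\kappa=D/2$, and it cannot hold with $\kappa>D$. A larger $\kappa$ describes a more uniform attractor.

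As in \cite{Th86}, we exclude pairs which are close in time. Put $W=\lceil\log^2N\rceil$, or $W=1$ if the $x_t$ are known to be independent, and put $n=\lfloor N/W\rfloor$. Let $\mathcal P$ be the set of pairs $t\ne t'$ in $\{1,\dots,nW\}$ with $t\equiv t'\pmod W$. The correlation sum and its local slope are
\[
\hat T(r)=\frac1{|\mathcal P|}\sum_{\mathcal P}K_r(y_t-y_{t'}),\qquad
d(r)=\log_2\frac{\hat T(2r)}{\hat T(r)} .
\]
Define the Romberg weights $\pi_j$ by
\[
\sum_{j=0}^m\pi_j\xi^j=\prod_{k=1}^m\frac{1-4^k\xi}{1-4^k}.
\]
They satisfy
\begin{equation}\label{rom}
\sum_j\pi_j=1,\qquad\sum_j\pi_j4^{-jk}=0\quad(1\le k\le m).
\end{equation}
For $R$ in the grid $\{1,2^{-1},\dots,2^{-J}\}$, where $J=\lceil\log^{3/2}N\rceil$, set
\[
\hat D(R)=\sum_{j=0}^m\pi_j\,d(2^{j-m-1}R),
\]
truncated to $[0,M]$. For $m=1$ this is $[4d(R/2)-d(R/4)]/3$.

The scaling region is chosen by surrounding each $\hat D(R)$ with an interval centered on it. There are two rules.

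\medskip\noindent\textbf{Rule A (noise unknown).} Given $\beta$ and a tolerance $\lambda$, use the half-width $\lambda R^\beta$. Start at $R=1$ and move down the grid.

\medskip\noindent\textbf{Rule B (departure from scaling unknown).} Given $p$ and $\sigma\ge\sigma_p$, use the half-width
\[
(4m+10)\,c_1\big\{(\sigma/R)^p+\hat v\log N\big\},\qquad
\hat v=\big(n^2\hat T(2^{-m-1}R)\big)^{-1/4}.
\]
Start at $R=2^{-J}$ and move up the grid. Here $c_1$ is the constant of Lemma \ref{bias}, which depends only on $M$ and $m$. For clean data this rule needs no input.

\medskip
In summary, one computes $\hat T$ at dyadic radii, forms the extrapolated slopes, and moves along the grid for as long as all the intervals visited have a common point. The output, $\hat D_A$ or $\hat D_B$, is the midpoint of the last nonempty intersection, truncated to $[0,M]$. Both rules have the following property.

\begin{itemize}
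\item[($*$)] If every interval from the start up to $R_*$ contains $D$, then the output lies in the interval at $R_*$. Its error is then at most twice the half-width at $R_*$.
\end{itemize}

\section{Error Analysis}

Write
\begin{equation}\label{rate}
\varepsilon(n,\sigma)=\sigma^{p\beta/(p+\beta)}+n^{-\beta/(2\beta+D-\kappa)}+n^{-2\beta/(2\beta+D)} .
\end{equation}

\begin{theorem}\label{upper}
Assume (S), (U) and (X). Let $1\le p\le2m+2$, and let the noise be any sequence with $\sigma_p\le\sigma$.

(a) If $\lambda\ge3c_1L^2$ and $0<\alpha<1$, then with probability at least $1-\alpha$,
\[
|\hat D_A-D|\le C\,\varepsilon(n,\sigma).
\]

(b) With probability at least $1-C(\log N)^{-1/2}$,
\[
|\hat D_B-D|\le C\Big\{\sigma^{p\beta/(p+\beta)}+\big(n^{-1}\log^2N\big)^{2\beta/(4\beta+D)}\Big\}.
\]
The constants $C$ depend only on $M,m,p,D,\beta,\kappa,L$ and, in (a), on $\lambda$ and $\alpha$.
\end{theorem}

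Rule A does not use $\sigma$, $p$, $D$ or $\kappa$. Rule B does not use $\beta$, $L$, $D$ or $\kappa$, and up to a logarithm its bound is (\ref{rate}) at the least favourable value $\kappa=D/2$. Since all errors are at most $M$, we may assume in the proof that $N$ is large.

Let $\langle\cdot\rangle$ denote the average over $\mathcal P$ of a function of $\zeta=\eta_t-\eta_{t'}$. If the $x_t$ were independent, the mean of $\hat T(r)$ would be
\[
T^\eta(r)=\int|\varphi(\omega)|^2\langle\cos\omega\cdot\zeta\rangle g_r(\omega)\,d\omega\le T(r).
\]
Let $Z(R)$ be the sum of $|\hat T(r)-T^\eta(r)|/T(r)$ over the $m+2$ radii $r=R,R/2,\dots,2^{-m-1}R$.

\begin{lemma}\label{bias}
There is a constant $c_1=c_1(M,m)\ge M$ such that, under the hypotheses of Theorem \ref{upper}, for every $R$ in the grid,
\[
|\hat D(R)-D|\le c_1\big\{L^2R^\beta+(\sigma/R)^p+Z(R)\big\}.
\]
\end{lemma}

\begin{proof}
Here $c$ and the implied constants depend only on $M$ and $m$. By enlarging $c_1$, we may assume that the three terms in braces are below any such small constant. Let $r$ be one of the $m+2$ radii.

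For $0\le k\le2m+2$ we have $|r\omega|^kg_r\le c\,g_{r/2}$. Since $T$ is increasing,
\begin{equation}\label{mom}
\int|r\omega|^k|\varphi|^2g_r\,d\omega\le c\,T(r/2)\le c\,T(r).
\end{equation}
Thus $|T_a|\le cT$. Letting the radius tend to zero gives $|A_a|\le cA_0$ and $A_0\ge1/L$. It then follows from (S) that
\begin{equation}\label{ratio}
\frac{T_a(r)}{T(r)}=\frac{A_a}{A_0}+O(L^2r^\beta),\qquad
\log T(r)=\log A_0+D\log r+O(L^2r^\beta).
\end{equation}

Each time up to $nW\ge N/2$ occurs equally often in $\mathcal P$. Hence $\langle|\zeta|^k\rangle\le(4\sigma)^k$ for $k\le p$. Let $l\le m$ be the integer with $2l<p\le2l+2$. The Taylor polynomial of degree $2l$ approximates $\cos u$ to within $2|u|^p$ for all real $u$, because the remainder is at most both $2|u|^{2l}$ and $|u|^{2l+2}$. Inserting this in $T^\eta$ and using (\ref{mom}), we obtain
\[
T^\eta(r)=\sum_{k=0}^l\frac{(-1)^k}{r^{2k}}\sum_{|a|=2k}\frac{\langle\zeta^a\rangle}{a!}\,T_a(r)+O\big((\sigma/r)^p\,T(r)\big).
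\]
Divide by $T(r)$ and apply (\ref{ratio}). This gives
\[
\frac{\hat T(r)}{T(r)}=1+\sum_{k=1}^lb_kr^{-2k}+O(\Delta),
\]
where $\Delta$ is the expression in braces in the lemma, the $b_k$ do not depend on $r$, and $|b_k|\le c\sigma^{2k}$.

The right side is close to $1$. Expand its logarithm in powers of $r^{-2}$ up to order $l$. The remainder is $O((\sigma/r)^{2l+2})+O(\Delta)=O(\Delta)$. With (\ref{ratio}),
\[
\log\hat T(r)=\log A_0+D\log r+\sum_{k=1}^lb_k'r^{-2k}+O(\Delta),
\]
where the $b_k'$ do not depend on $r$. Forming the slopes $d$ removes $\log A_0$, and (\ref{rom}) removes each power $r^{-2k}$. Truncation to $[0,M]$ can only reduce the error.
\end{proof}

\begin{lemma}\label{fluct}
For large $N$, for $2^{-J-m-1}\le r\le1$, and for every noise sequence,
\[
\E\big(\hat T(r)-T^\eta(r)\big)^2\le\frac{4k(r)T(r)}n+\frac{5T(r)}{n^2}.
\]
\end{lemma}

\begin{proof}
The difference $\hat T-T^\eta$ is an average over the $W$ residue classes. By convexity it is enough to treat one class, containing $n$ times. Put $\xi_{ij}=K_r(y_i-y_j)$ for two times in this class.

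Suppose first that the $x_t$ are independent. By (\ref{Ta}),
\[
\E\xi_{ij}^2\le\E\xi_{ij}=\int|\varphi|^2\cos\big(\omega\cdot(\eta_i-\eta_j)\big)g_r\,d\omega\le T .
\]
For distinct $i,j,j'$, integrating first over $x_{j'}$ gives $\E\xi_{ij}\xi_{ij'}\le k(r)T$. Disjoint pairs are independent. There are $n(n-1)/2$ unordered pairs, and each shares one index with $2(n-2)$ others. So the variance of their average is at most $4T/n^2+4k(r)T/n$.

In general, each $\E\xi_{ij}$ and each $\E\xi_{ij}\xi_{i'j'}$ is an integral, against $g_r(\omega)$ or $g_r(\omega)g_r(\omega')$, of a joint characteristic function of at most four $x_t$ multiplied by a phase. The times are at least $W$ apart, and the frequencies are sums of $\pm\omega$ and $\pm\omega'$. By (X), these expectations differ from their values under independence by at most $Cr^{-L}e^{-W/L}$. The same then holds for the mean square error. Since $\log(1/r)=O(\log^{3/2}N)$, $W\ge\log^2N$ and $T\ge r^D/L$, this difference is below $T/n^2$ for large $N$.
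\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(a)]
Lemma \ref{fluct}, (S) and (U) give
\[
\E Z(R)\le C\big\{n^{-1/2}R^{-(D-\kappa)/2}+n^{-1}R^{-D/2}\big\}.
\]
Let $H\ge1$ be a constant and write $\varepsilon=\varepsilon(n,\sigma)$. If $H\varepsilon>1$ there is nothing to prove. Otherwise let $R_*$ be the smallest grid radius with $R_*^\beta\ge H\varepsilon$. Since $\varepsilon\ge n^{-1/2}$ and $2^{-J}$ is eventually smaller than any power of $1/N$, we have $R_*^\beta\le2^\beta H\varepsilon$.

For $R\ge R_*$, the first term of (\ref{rate}) gives $(\sigma/R)^p\le R^\beta$. The other two terms, with a geometric summation, give
\[
\sum_{R\ge R_*}\frac{\E Z(R)}{R^\beta}\le C\big\{n^{-1/2}R_*^{-\beta-(D-\kappa)/2}+n^{-1}R_*^{-\beta-D/2}\big\}\le\frac{2C}H .
\]
Choose $H$ so that this is at most $\alpha$. By Markov's inequality, with probability at least $1-\alpha$ we have $Z(R)\le R^\beta$ for all $R\ge R_*$. Lemma \ref{bias} then gives $|\hat D(R)-D|\le\lambda R^\beta$ for these radii. By ($*$), the error is at most $2\lambda R_*^\beta$.
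\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(b)]
Put $\ell=\log N$ and $v(r)=(n^2T(r))^{-1/4}$, which decreases with $r$. By Lemma \ref{fluct}, (\ref{CSw}) and Chebyshev's inequality, with probability at least $1-5(J+m+2)/\ell^2$,
\begin{equation}\label{good}
|\hat T(r)-T^\eta(r)|\le\ell\,\big(v(r)+v(r)^2\big)\,T(r)
\end{equation}
at all the radii used. We work on this event. For a grid radius $R$ write $v=v(2^{-m-1}R)$, which is of exact order $n^{-1/2}R^{-D/4}$, and set $u(R)=(\sigma/R)^p+\ell v$.

Since $T^\eta\le T$, (\ref{good}) gives
\[
\hat v^{-4}\le v^{-4}+\ell v^{-3}+\ell v^{-2}\le3\min(v,1/\ell)^{-4}.
\]
Hence $\ell\hat v\ge\frac12\min(\ell v,1)$.

We claim that the interval at $R$ contains $D$ whenever $L^2R^\beta\le u(R)$. If $\ell v\ge1$, its half-width exceeds $M$ and the claim is clear. If $\ell v<1$, then $Z(R)\le2(m+2)\ell v$. Lemma \ref{bias} then bounds the error by $(2m+5)c_1u(R)$, which is at most the half-width.

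Let $\varepsilon'$ be the expression in braces in (b). We may assume that it is small. Let $R_*$ be the largest grid radius with $R_*^\beta\le h\varepsilon'$, where $h\le1/2$ is a small constant. Substitution shows that $u(R_*)\ge c'\varepsilon'$ with $c'>0$ independent of $h$, and that $u(R_*)\le C\varepsilon'$ once $h$ is fixed. Take $h\le c'/L^2$. Since $u$ is decreasing, every interval with $R\le R_*$ contains $D$.

Finally, (\ref{mom}) and $|1-\cos s|\le|s|$ give $T^\eta(r)/T(r)\ge1-c\sigma/r$. As $u(R_*)$ is small, (\ref{good}) yields $\hat T\ge T/2$ at $r=2^{-m-1}R_*$. So $\hat v\le2v$ there, the half-width at $R_*$ is at most $C\varepsilon'$, and ($*$) completes the proof.
\end{proof}

\section{Lower Bound Analysis}

The next result applies to every function of the data, whether or not it is based on correlation sums.

\begin{theorem}\label{lower}
Fix $M$, $m$, $p\ge1$, and $D,\kappa,\beta$ with $D/2<\kappa<D$ and $0<\beta<M-D$. There are $L$, $c>0$ and $N_0$ with the following property. For every $N\ge N_0$, $0\le\sigma\le1$ and estimator $\tilde D$, there are
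\begin{itemize}
\item a signal of independent, identically distributed vectors satisfying (S), (U) and (X), with dimension $D'\in[D,D+\varepsilon(N,\sigma)]$ in place of $D$, and
\item an independent noise with $\sigma_p\le\sigma$ almost surely,
\end{itemize}
such that
\[
P\big(|\tilde D-D'|\ge c\,\varepsilon(N,\sigma)\big)\ge1/3 .
\]
\end{theorem}

Replacing $D$ by $D'$ changes $\varepsilon$ by at most a bounded factor. Indeed, the exponents move by $O(\varepsilon)$, which is harmless if $\varepsilon\le1/\log N$, and otherwise the noise term dominates. Thus, for $p\le2m+2$, Rule A is minimax optimal up to a constant for independent vectors, and up to a power of $\log N$ for mixing ones.

We first construct the signals. Put $\gamma=2\kappa-D>0$, and fix $\delta_0\in(0,1)$ with $D+\delta_0+\beta<M$. For $i\ge1$ let
\[
w_i=i^{-1/\gamma},\qquad q_i=c_*w_i^\kappa,
\]
where $c_*$ is chosen so that $\sum q_i=1/8$. This is possible because $\kappa>\gamma$. Comparison with integrals gives, for $0<\rho\le1$,
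\begin{equation}\label{sums}
\sum_{w_i\le\rho}w_i^b\asymp\rho^{b-\gamma}\quad(b>\gamma),\qquad
\sum_{w_i>\rho}w_i^b\le C\rho^{b-\gamma}\quad(b<\gamma).
\end{equation}
The upper bound in the first relation remains true with an extra factor $\log(\rho/w_i)$ or $\log^2(\rho/w_i)$ in the sum.

Take disjoint cubes: one of side $1$, and for each $i$ two of side $w_i^{\kappa/M}\ge w_i$. Their total volume is finite, so they can be placed in a bounded region. In each cube of index $i$, call the concentric cube of side $w_i/2$ a \emph{slot}. The unit cube has a slot of side $1/2$. We consider laws which are uniform on each slot, give masses $f_i^\pm\le2q_i$ to the two slots of index $i$, and give the remaining mass, at least $1/2$, to the slot of the unit cube.

For a parameter $0<R\le1$ with $R^\beta\le\delta_0$, put
\[
\delta=R^\beta,\qquad\theta_i=\max(1,R/w_i)^\delta .
\]
Note that $1\le R^{-\delta}\le e^{1/\beta}$. All constants below are independent of $R$.

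\begin{lemma}\label{slots}
All these laws satisfy (U). If $(f_i^+)^2+(f_i^-)^2=2q_i^2$ for all $i$, then (S) holds with dimension $D$, and
\begin{equation}\label{exact}
T_a(r)=A_ar^D+O(r^M)\quad\hbox{for all }r>0 .
\end{equation}
If instead $(f_i^+)^2+(f_i^-)^2=2q_i^2/\theta_i$ for all $i$, then (S) holds with dimension $D+\delta$.
\end{lemma}

\begin{proof}
Consider a ball of radius $\rho$. If it meets the slot of a cube which does not contain its center, that cube has side at most $4\rho$. The cubes are disjoint, and each has mass at most a constant times its volume. So all such slots together have mass $O(\rho^M)$. The one remaining slot contributes at most $Cw_i^\kappa\min(1,(\rho/w_i)^M)\le C\rho^\kappa$, where we take $w_i=1$ for the unit cube. This proves (U).

By (\ref{Ta}), $T_a(r)$ is the mean of a polynomial times a Gaussian, evaluated at $(x-x')/r$. The bound just proved, summed over dyadic shells, shows that pairs in different slots contribute $O(r^M)$. Let $G_a$ be the function $T_a$ of the uniform law on a cube of side $1/2$. The characteristic function of this law is bounded and square integrable. Differentiating (\ref{Ta}) therefore gives, for each $j\ge0$,
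\begin{equation}\label{G}
\Big|\Big(u\frac d{du}\Big)^jG_a(u)\Big|\le C_j\min(1,u^M).
\end{equation}
Consequently,
\begin{equation}\label{diag}
T_a(r)=\sum_i\big[(f_i^+)^2+(f_i^-)^2\big]G_a(r/w_i)+O(r^M).
\end{equation}

For $D'=D+\delta'$ with $0\le\delta'\le\delta_0$, we have
\[
\sum_iw_i^{2\kappa+\delta'}G_a(r/w_i)=\sum_{i\ge1}F(i),\qquad
F(s)=s^{-1-D'/\gamma}G_a(rs^{1/\gamma}).
\]
By (\ref{G}), $|F^{(j)}(s)|\le Cr^Ms^{-j-1+(M-D')/\gamma}$, and $F^{(j)}(s)\to0$ as $s\to\infty$. The Euler-Maclaurin formula, taken to an order $j>M/\gamma$, shows that the sum is $\int_1^\infty F\,ds+O(r^M)$. Also $\int_0^1F\,ds=O(r^M)$. Hence
\begin{equation}\label{EM}
\sum_iw_i^{2\kappa+\delta'}G_a(r/w_i)=\gamma r^{D'}\int_0^\infty u^{-1-D'}G_a(u)\,du+O(r^M).
\end{equation}
With $\delta'=0$ this proves (\ref{exact}).

In the second case we use
\[
1/\theta_i=R^{-\delta}w_i^\delta\big(1+O(w_i^\beta)\big).
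\]
This is exact for $w_i\le R$. For $w_i>R$ it follows from $1-(R/w_i)^\delta\le\delta\log(w_i/R)\le w_i^\beta/\beta$. The main term is handled by (\ref{EM}) with $\delta'=\delta$. By (\ref{sums}), for $r\le1$ the error contributes at most
\[
C\sum_iw_i^{2\kappa+\delta+\beta}\min\big(1,(r/w_i)^M\big)\le Cr^{D+\delta+\beta}.
\]

The lower bound on $T$ follows in both cases by keeping only pairs in the same slot with $w_i\le r$. Here we use $G_0(r/w_i)\ge G_0(1)$, $1/\theta_i\ge w_i^\delta$ and (\ref{sums}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that two laws of the data, or mixtures of such laws, have dimensions $D$ and $D+\delta$ and total variation distance at most $1/3$. Then every estimator errs by at least $\delta/2$, with probability at least $1/3$, under one of the laws involved \cite[Ch.~2]{Tsy}. It is enough to achieve this with $\delta$ a small multiple of each term of $\varepsilon(N,\sigma)$ in turn. Condition (X) holds trivially for independent vectors.

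Let $\mu_0$ have $f_i^\pm=q_i$, and let $\mu_1$ have $f_i^\pm=q_i\theta_i^{-1/2}$. By Lemma \ref{slots} their dimensions are $D$ and $D+\delta$.

\emph{(i) The non-uniformity term.} Use no noise. The masses which $\mu_0$ and $\mu_1$ give to the unit cube are at least $1/2$, and by (\ref{sums}) they differ by $O(\delta R^{D-\kappa})$. So the squared Hellinger distance between the two laws is at most
\[
C\delta^2\sum_{w_i\le R}q_i\log^2(R/w_i)+C\delta^2R^{2(D-\kappa)}\le CR^{2\beta+D-\kappa}.
\]
For $R=cN^{-1/(2\beta+D-\kappa)}$ with $c$ small, the laws of $N$ samples are within $1/3$ in total variation.

\emph{(ii) The pair count term.} Again use no noise, and take $R=cN^{-2/(2\beta+D)}$. For independent uniform signs $e=(e_i)$, let $\mu_e$ have
\[
f_i^\pm=q_i\theta_i^{-1/2}\big(1\pm e_i\sqrt{\theta_i-1}\big)\quad\hbox{if }\theta_i\le2,\qquad
f_i^\pm=q_i\quad\hbox{if }\theta_i>2 .
\]
Then $(f_i^+)^2+(f_i^-)^2=2q_i^2$, so every $\mu_e$ has dimension $D$.

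The slots with $\theta_i>2$ have $w_i<2^{-1/\delta}$, and so have total mass $O(2^{-(D-\kappa)/\delta})=o(1/N)$. Giving them their masses under $\mu_1$, and adjusting the unit cube, changes the law of $N$ samples by $o(1)$. Call the modified laws $\tilde\mu_e$. The $\chi^2$ divergence of the mixture of the $\tilde\mu_e^{\otimes N}$ from $\mu_1^{\otimes N}$ satisfies
\begin{align*}
1+\chi^2&=\E_{e,e'}\Big(1+\sum_{\theta_i\le2}2q_i\theta_i^{-1/2}(\theta_i-1)e_ie_i'\Big)^N\\
&\le\exp\Big(2N^2\sum_{\theta_i\le2}q_i^2(\theta_i-1)^2\Big)\le\exp\big(CN^2R^{2\beta+D}\big).
\end{align*}
We used $1+s\le e^s$ (the bracket is nonnegative), $\cosh s\le e^{s^2/2}$, the bound $\theta-1\le2\log\theta$ on $[1,2]$, and (\ref{sums}). For small $c$ and large $N$ the total variation distance is at most $1/3$.

\emph{(iii) The noise term.} Let $\eta=\sqrt V\,\Gamma_0$, where $\Gamma_0$ is a standard normal vector and $V$ is independent of it, with
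\[
P(V\le u)=(u/R^2)^{\delta/4},\qquad0\le u\le R^2 .
\]
This noise is rarely as large as $R$, and
\begin{equation}\label{small}
\E|\eta|^p\le C\delta R^p=CR^{p+\beta}.
\end{equation}
Let $\mu_2$ be the law of $x+\eta$ with $x\sim\mu_0$. It inherits (U) from $\mu_0$. We show that it satisfies (S) with dimension $D+\delta$.

Let $Y$ be the sum of two independent copies of $V$, and put $\rho^2=r^2+Y$. Since $g_re^{-Y|\omega|^2/2}=(r/\rho)^Mg_\rho$, equations (\ref{Ta}) and (\ref{exact}) give
\[
T_a^{\mu_2}(r)=\E\big[(r/\rho)^{M+|a|}T_a^{\mu_0}(\rho)\big]
=A_ar^D\,\E(1+Y/r^2)^{-b}+O(r^M),
\]
where $b=(M+|a|-D)/2>(\beta+\delta)/2$. By the beta integral, the density of $Y$ is at most $Bu^{\delta/2-1}$, with equality for $u\le R^2$, where
\[
B=R^{-\delta}\,\frac{\Gamma(1+\delta/4)^2}{\Gamma(\delta/2)}\le C\delta .
\]
Integrating $(1+u/r^2)^{-b}$ against $Bu^{\delta/2-1}$ over all $u>0$ gives exactly a constant times $r^\delta$. This differs from $\E(1+Y/r^2)^{-b}$ by at most
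\[
B\int_{R^2}^\infty u^{\delta/2-1}(r^2/u)^{(\beta+\delta)/2}\,du
\le C\delta R^{-\beta}r^{\beta+\delta}=Cr^{\beta+\delta}.
\]
Hence $T_a^{\mu_2}(r)=A_a'r^{D+\delta}+O(r^{D+\delta+\beta})$ for $r\le1$. Also
\[
T^{\mu_2}(r)\ge2^{-M/2}\,T^{\mu_0}(r)\,P(V\le r^2/2)^2\ge cr^{D+\delta}.
\]
This proves (S) for $\mu_2$.

Now signal $\mu_0$ with independent copies of $\eta$ produces exactly the same data as signal $\mu_2$ with no noise. Take $R=c\sigma^{p/(p+\beta)}$, with $c$ so small that (\ref{small}) is at most $\sigma^p/4$. Then $\sigma_p\le\sigma$ with probability at least $3/4$. Conditioning the noise on this event keeps it independent of the signal, and changes the law of the data by at most $1/4$. The dimensions differ by $\delta=c^\beta\sigma^{p\beta/(p+\beta)}$.
\end{proof}

The last construction also explains why each rule needs some prior information. The conclusion resembles Bakushinskii's result on regularisation without a noise level \cite{Bak}.

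\begin{corollary}\label{veto}
In the setting of Theorem \ref{lower}, let $0<\beta'<\beta$. There are $L$ and $c>0$ with the following property. Suppose an estimator is consistent for every clean independent signal satisfying (S) with exponent $\beta'$ and constant $L$. Then for each $0<\sigma\le1$ there is a noise with $\lim_{N\to\infty}\sigma_p\le\sigma$ for which the estimator, applied to the signal $\mu_0$, converges in probability to
\[
D+c\,\sigma^{p\beta'/(p+\beta')}.
\]
Since $\mu_0$ satisfies (S) with exponent $\beta$, the estimator misses the rate $\sigma^{p\beta/(p+\beta)}$ by an unbounded factor as $\sigma\to0$.
\end{corollary}

\begin{proof}
The law $\mu_0$ does not depend on $\beta$. Apply (iii) with $\beta'$ in place of $\beta$, without conditioning. The noisy data are clean samples of $\mu_2$, so the estimator converges to the dimension of $\mu_2$. The limit of $\sigma_p$ is given by the law of large numbers.
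\end{proof}

\section{Standard Systems and Colored Noise}

Condition (X) holds for H\"older observables of a Gibbs measure on a mixing Axiom A basic set. In a Markov coding, $x_t$ is exponentially close to a function of the symbols within distance $h/3$ of $t$. Blocks of symbols separated by a gap are independent up to a relative error which is exponentially small in the gap \cite{Bowen}. Replacing the $x_{t_j}$ by these functions gives (X).

Condition (S) can be expressed through ordinary pair counts. Put $z=x-x'$, and suppose that
\[
\E\big[(z/|z|)^a\,1\{|z|\le r\}\big]=B_ar^D+O(r^{D+\beta}),\qquad|a|\le2m,\quad B_0>0 .
\]
Each $T_a$ is a linear combination of terms $\E[(z/r)^{a'}K_r(z)]$ with $|a'|\le|a|$, so integration by parts in $|z|$ gives (S). For $m=0$ this is just the GP power law with a correction term.

As a first example, take the Cat map, one of the test systems of \cite{H}, and suppose that the delay map $\Psi$ embeds the torus smoothly. In the double integral for $T_a(r)$, write the two points as $\Psi(\vartheta)$ and $\Psi(\vartheta+ru)$, and expand in $r$. For even $|a|$ the first order term is odd in $u$ and integrates to zero, while for odd $|a|$ we have $T_a=0$. So $D=\kappa=\beta=2$, and Rule A has error of order
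\[
\sigma^{2p/(p+2)}+N^{-1/2}\log N .
\]

Lacunarity \cite{Th88} of known period is also allowed. The proof of Theorem \ref{upper} uses (S) only at the radii $2^{-i}$, and the ratio $2$ can be replaced throughout by any fixed ratio greater than one. For the map $x\mapsto3x\bmod1$ with the uniform measure on the middle third Cantor set, and $M=1$, self-similarity gives $T_a(r)=\frac12T_a(3r)+O(e^{-c/r^2})$. With ratio $3$, the theorem therefore applies for every $\beta$, with $D=\kappa=\log2/\log3$.

The noise enters Theorem \ref{upper} only through $\sigma_p$. The same bound holds for white noise, for $1/f^\alpha$ noise of any index, including the non-stationary red case, and for a drift or a periodic hum. If the noise has all moments comparable with its standard deviation $\sigma$, as Gaussian noise does, then a large $m$ brings the noise term to $\sigma^{\beta-\epsilon}$ for any $\epsilon>0$.

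This cannot be achieved by choosing the scaling region alone. For white Gaussian noise of variance $\sigma^2$ per component, the correlation integral is $(r/\rho)^MT(\rho)$ with $\rho^2=r^2+2\sigma^2$ \cite{Diks}. Let $D_{\rm loc}$ be the logarithmic slope of $T$. The noisy slope exceeds $D$ by
\[
(M-D)\frac{2\sigma^2}{\rho^2}+\frac{r^2}{\rho^2}\big(D_{\rm loc}(\rho)-D\big).
\]
Suppose that $D<M$ and $D_{\rm loc}(\rho)\ge D+b\rho^\beta$ for small $\rho$, with $b>0$. Then this excess is at least $c\sigma^{2\beta/(2+\beta)}$ at every small radius, and so is the bias of any average of these uncorrected slopes. For $\beta=2$ this bias is of order $\sigma$. The present scheme gives $\sigma^{4/3}$ with $m=1$ and $\sigma^{3/2}$ with $m=2$, without knowing that the noise is white or Gaussian.

\section{Discussion}

We have given a GP algorithm with an automatic scaling region and determined its error as a function of the record length and the noise level. The three terms of (\ref{rate}) come from the noise, from the non-uniformity of the attractor, and from the number of close pairs. Each is necessary in the range of Theorem \ref{lower}. The noise term depends on the amplitude and the tails of the noise but not on its color, and it persists however long the record is. The analysis also shows that a fixed number of neighbours per center is not needed. The statistical error is small once $n^2T(r)$ is large, which is the limit suggested by Eckmann and Ruelle \cite{ER}. Like the scheme of \cite{H}, the procedure can be applied in exactly the same way to data and to surrogates.

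The results have some limitations. Condition (S) is a hypothesis, and we have not verified it for attractors such as those of H\'enon or Lorenz. The noise must be additive and independent of the signal, so the data should not first be transformed to a uniform deviate. The bounds are informative for small noise and long records. The constants have not been optimised, and no numerical tests are reported.

The lower bounds use independent vectors, which are scalar series when $M=1$. When $\beta<1-D/M$, the noise term is necessary for delay vectors of a scalar series as well: apply construction (iii) in one dimension, and note that $T_a$ factorises for a product law. Faster rates may be possible if the noise distribution is known, or if the signal is known to obey a smooth deterministic law. We also leave open whether the logarithmic factors for dependent data can be removed.

\end{document}
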